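\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ob}{ob}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\ctr}{\mathbin{\lrcorner}}

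\begin{document}

\title[Varieties with big anticanonical divisor]{Deformations of varieties with big anticanonical divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D15, 14J45; Secondary 14B07, 14J30}
\keywords{Deformation theory, weak Fano varieties, anticanonical systems}

\begin{abstract}
We show that a terminal $3$-fold has unobstructed deformations if some pluri-anticanonical system has no fixed component, defines a generically finite map, and contracts to a point no surface meeting its base locus. The anticanonical divisor need not be nef. This follows from a theorem in any dimension: for isolated singularities of depth at least $3$, the only obstructions are those of the singular points. The condition on surfaces cannot be dropped, even for a smooth $3$-fold with a single base curve. We also show that the obstructions of a terminal weak Fano variety of any dimension are detected near its singular locus.
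\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All varieties are defined over $\CC$. A surface in a variety means an irreducible closed subset of dimension $2$.

\begin{defn}\label{defn:adm}
Let $X$ be a normal projective variety of dimension $n\ge 3$ and $\Lambda\subset|{-}mK_X|$ a linear system of Weil divisors, where $m>0$. Let $\Bs\Lambda$ be the intersection of its members and $\varphi\colon X\setminus\Bs\Lambda\to\PP^N$ the associated morphism. A surface $S\not\subset\Bs\Lambda$ is {\it collapsed} if $\varphi(S\setminus\Bs\Lambda)$ is a point. We call $\Lambda$ {\it admissible} if
\begin{enumerate}
\item[(a)] $\varphi$ is generically finite onto its image,
\item[(b)] $\dim\Bs\Lambda\le 1$, and
\item[(c)] no collapsed surface meets $\Bs\Lambda$.
\end{enumerate}
\end{defn}

A weak $\QQ$-Fano $3$-fold, that is, a projective terminal $3$-fold with $-K_X$ nef and big, has an admissible system without base points. Sano showed that such a $3$-fold is unobstructed (\cite[Theorem 1.2]{San18}). Admissibility allows $-K_X$ to be negative on finitely many curves, as happens after a flip.

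Our main theorem weakens the assumptions of Sano's theorem on positivity, on singularities and on dimension. A {\it small extension} is a surjection $A'\to A$ of Artinian local $\CC$-algebras with residue field $\CC$ whose kernel $J$ satisfies $\fm_{A'}J=0$.

\begin{thm}\label{thm:main}
Let $X$ be a normal projective variety of dimension $n\ge3$ whose singularities are isolated and of depth at least $3$. Assume that $X$ has an admissible system.
\begin{enumerate}
\item[(i)] Let $A'\to A$ be a small extension. A deformation of $X$ over $A$ lifts to $A'$ if and only if its germ at every singular point does.
\item[(ii)] The ideal of the Kuranishi space of $X$ is generated by pull-backs of the equations of the Kuranishi spaces of the singular points. In particular, $X$ is unobstructed if its singular points are.
\end{enumerate}
\end{thm}

The singularities need not be rational or $\QQ$-Gorenstein. The local obstructions cannot be ignored, since Fano $3$-folds with isolated canonical singularities can be obstructed (see the introduction of \cite{KP}).

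By an {\it l.c.i.\ quotient singularity} we mean the quotient of a normal local complete intersection germ by a finite group acting freely in codimension $1$. Every $3$-fold terminal singularity is of this type (\cite{Reid}).

\begin{cor}\label{cor:main}
Let $X$ be a projective variety of dimension $n\ge3$ with isolated l.c.i.\ quotient singularities, for example a terminal $3$-fold. If $X$ has an admissible system, then it is unobstructed. This applies in each of the following cases.
\begin{enumerate}
\item[(i)] $-K_X$ is nef and big.
\item[(ii)] Outside a closed subset of dimension at most $1$, $X$ is isomorphic to an open subset of a normal projective variety with ample anticanonical divisor.
\end{enumerate}
\end{cor}

Unobstructedness was proved for Gorenstein terminal weak Fano $3$-folds by Minagawa (\cite{Min}), and for weak Fano manifolds and $\QQ$-Fano $3$-folds by Sano (\cite{San14}, \cite{San16}). After \cite{San18}, Friedman proved it for compact analytic spaces with isolated rational l.c.i.\ singularities and nef and big $-K_X$ (\cite[Theorem 3.17]{Fri}). For ample $-K_X$, Friedman--Laza treated $1$-Du Bois l.c.i.\ singularities (\cite[Theorem 4.5]{FL}), and Tenie treated isolated l.c.i.\ singularities, with an extension beyond the l.c.i.\ case (\cite{Ten}). In all these results $-K_X$ is nef.

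Case (i) contains Sano's theorems and the projective case of Friedman's. Case (ii) covers every projective terminal $3$-fold isomorphic in codimension $1$ to a Fano $3$-fold, such as the intermediate models of a Sarkisov link between two $\QQ$-Fano $3$-folds. Example \ref{eg:unobs} gives an unbounded family of smooth $3$-folds with admissible systems for which $-K_X$ is not nef and the obstruction space is non-zero.

One might hope that every terminal $3$-fold with big and movable $-K_X$ is unobstructed, that is, that (c) is superfluous. This is false, but we can bound the failure.

\begin{thm}\label{thm:three}
\begin{enumerate}
\item[(i)] Let $X$ be a projective terminal $3$-fold with a system $\Lambda$ satisfying {\rm (a)} and {\rm (b)}. Let $k$ be the number of collapsed surfaces joined to $\Bs\Lambda$ by a chain of collapsed surfaces. Then the Kuranishi space of $X$ is defined in its tangent space by at most $k$ equations.
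\item[(ii)] There is a smooth projective rational $3$-fold $X$ with obstructed deformations such that $|{-}K_X|$ defines a birational map and its base locus is one smooth rational curve.
\end{enumerate}
\end{thm}

We do not claim that the number $k$ is optimal when it is positive. Conditions (a) and (b) cannot be dropped either, and the bound in (b) is sharp in every dimension (Example \ref{eg:sharp}).

Terminal singularities in higher dimension need not be isolated. For them we prove the following, which we obtain only when $-K_X$ is nef.

\begin{thm}\label{thm:nonisol}
Let $X$ be a projective klt variety which is smooth in codimension $2$, for example a terminal variety. Assume that $-K_X$ is nef and big. Then a deformation of $X$ lifts along a small extension if and only if its restriction to some analytic neighborhood of $\Sing X$ does.
\end{thm}

\subsection{Comments on the proof}
The proofs in \cite{San14} and \cite{San18} apply $T^1$-lifting to a pair $(X,D)$ with $D\in|{-}mK_X|$ smooth. When there are base curves, a smooth $D$ need not exist, and sections of $-mK_X$ need not extend to deformations of $X$. We therefore study the obstruction class itself.

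We represent it by a differential form which vanishes near $\Bs\Lambda\cup\Sing X$, and pull this form back to a cover on which the sections in $\Lambda$ have $m$-th roots. Vanishing theorems of Steenbrink and Koll\'ar show that its class is detected on the fibers of $\varphi$ of dimension at least $2$. Near these fibers a pluri-anticanonical section does extend, and the obstruction becomes $d$-exact up to a term coming from the singular points.

This $d$-exactness is the idea of Tian and Todorov (\cite{Tian}, \cite{Tod}), in the form used by Goto (\cite{Goto}). The use of cyclic covers and the passage to the smooth locus follow \cite{San14} and \cite{San18}. Localization of obstructions at singular points goes back to Gross (\cite{Gross}). Cohomology with compact support is used for this purpose in \cite{Fri}, where the idea is credited to Imagi, and vanishing theorems of Nakano type are used for singular Fano varieties in \cite{FL} and \cite{Ten}.

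\section{Unobstructedness for an admissible system}\label{sec:main}

This section contains the proofs of Theorem \ref{thm:main}, Corollary \ref{cor:main} and Theorem \ref{thm:three}(i). We fix a small extension $A'\to A$ with kernel $J$, and write $\Theta$ for the tangent sheaf.

\subsection{Preliminaries on deformations}
We work with complex spaces. This does not change the infinitesimal deformations of a projective variety: compact Moishezon spaces are equivalent to proper algebraic spaces (\cite[Theorem 7.3]{Artin}), and such a space is a scheme if its reduction is (\cite[III.3.6]{Knu}). The next lemma is an analytic form of \cite[Proposition 2.5]{San18}.

\begin{lem}\label{lem:ext}
Let $X$ be a complex space, $Z$ a closed analytic subset with $\depth_Z\cO_X\ge3$, and $j\colon U=X\setminus Z\hookrightarrow X$.
\begin{enumerate}
\item[(i)] Restriction and $j_*$ identify the deformations of $X$ and of $U$ over $A$, compatibly with base change.
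\item[(ii)] Let $\cL_A$ be a line bundle on a deformation $U_A$ whose restriction to $U$ extends to a line bundle $\cL$ on $X$. Then $j_*\cL_A\to j_*(\cL_A\otimes_A A/I)$ is surjective for every ideal $I$, and its kernel is a successive extension of copies of $\cL$.
\end{enumerate}
\end{lem}

\begin{proof}
The depth condition gives $j_*\cO_U=\cO_X$ and $R^1j_*\cO_U=0$ (\cite[Chapter II, Theorem 3.6]{BS}). By induction on length, the functor $N\mapsto j_*(\cL_A\otimes_AN)$ is exact on finite $A$-modules. This proves (ii). It also shows that $j_*\cO_{U_A}$ is flat over $A$ and commutes with base change.

Locally, lift the coordinates of an embedding of $X$ in a ball $B$ to sections of $j_*\cO_{U_A}$. They define a surjection $\cO_B\otimes A\to j_*\cO_{U_A}$, whose target is coherent by (ii). So $j_*\cO_{U_A}$ defines a deformation of $X$. If $U_A$ is the restriction of $X_A$, then $\cO_{X_A}\to j_*\cO_{U_A}$ is an isomorphism by induction on length.
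\end{proof}

The following two lemmas are standard.

\begin{lem}\label{lem:lci}
An l.c.i.\ quotient singularity $X=V/\Gamma$ which is smooth in codimension $2$ is Cohen--Macaulay and unobstructed.
\end{lem}

\begin{proof}
A finite quotient of a Cohen--Macaulay germ is Cohen--Macaulay. The map $V\to X$ is \'etale over the smooth locus $U$. Given a deformation $X_A$, this cover of $U$ lifts uniquely to $U_A$. By Lemma \ref{lem:ext} it extends to a $\Gamma$-equivariant deformation $V_A$ with $V_A/\Gamma=X_A$. Embed $V_A$ equivariantly in $\CC^e\times\Spec A$ and choose a minimal system of equations spanning a representation of $\Gamma$. Lift them equivariantly to $A'$ by averaging. They form a regular sequence, so they define a flat lifting of $V_A$. Its quotient lifts $X_A$.
\end{proof}

\begin{lem}\label{lem:curve}
Let $X$ be a normal projective variety and $K\supset\Sing X$ a Zariski closed subset of dimension at most $1$. Put $\mathcal{T}^1_X=\mathcal{E}xt^1(\Omega^1_X,\cO_X)$ and assume $H^1(X,\mathcal{T}^1_X)=0$, which holds if the singularities are isolated. If a deformation $X_A$ lifts to $A'$ near each point, then it lifts on a neighborhood of $K$.
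\end{lem}

\begin{proof}
The local isomorphism classes of liftings form a torsor under $\mathcal{T}^1_X\otimes J$, which has a global section by assumption. The obstruction to gluing local liftings in this class over an open set $V$ lies in $H^2(V,\Theta_X)\otimes J$. Now $K$ is the union of two Stein open subsets of $K$. They have Stein neighborhoods $V_1,V_2$ in $X$, since every Stein subvariety has a Stein neighborhood (\cite{Siu}). The Mayer--Vietoris sequence gives $H^2(V_1\cup V_2,\Theta_X)=0$.
\end{proof}

\subsection{The obstruction as a differential form}
Let $V$ be a complex manifold of dimension $n$. We use the Dolbeault description of its deformations (see \cite{Man}). A deformation $V_A$ is given by a smooth $(0,1)$-form $\xi$ with values in $\Theta_V\otimes\fm_A$ such that $\db\xi=\frac12[\xi,\xi]$. Its structure sheaf consists of the smooth $A$-valued functions $f$ with $\db f=\xi\ctr\partial f$. For any smooth lift $\xi'$ of $\xi$ to $A'$, the form
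\[
o:=\db\xi'-\tfrac12[\xi',\xi']
\]
is a $\db$-closed $(0,2)$-form with values in $\Theta_V\otimes J$. Its class is, up to sign, the usual obstruction $\ob(V_A)\in H^2(V,\Theta_V)\otimes J$. The liftings of $V_A$ are given by the lifts $\xi'$ with $o=0$.

In local coordinates $z^1,\dots,z^n$, write $\xi'=\sum\xi^i\otimes\partial_i$ and put
\[
\theta^i=dz^i+\xi^i,\qquad \theta=\theta^1\wedge\dots\wedge\theta^n,\qquad dz=dz^1\wedge\dots\wedge dz^n.
\]
For $f\in\cO_{V_A}$ we have $df=\sum\partial_if\cdot\theta^i$ modulo $J$. Hence the sections of $\omega_{V_A/A}$ are closed $A$-valued $n$-forms which are multiples of $\theta$. The forms $\theta$ and $dz$ transform in the same way under a change of coordinates. Replacing $\theta$ by $dz$, we regard a section of $\omega_{V_A/A}^{-m}$ as a smooth section of $\omega_V^{-m}\otimes A$.

Let $s\in H^0(V,\omega_V^{-m})$ be non-zero on a dense set, and suppose that it lifts to a section $s_A$ of $\omega_{V_A/A}^{-m}$. Choose a smooth lift $s'$ of $s_A$ to $\omega_V^{-m}\otimes A'$, and write locally $s'=v\,dz^{-m}$. Where $s\ne0$, put
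\[
\Omega_s:=s^{-1/m},\qquad \Psi:=v^{-1/m}\theta .
\]
These are $m$-valued $n$-forms, and a branch of $\Omega_s$ determines a branch of $\Psi$.

\begin{lem}\label{lem:TT}
There is a smooth $(0,1)$-form $\varepsilon$ on $V$ with values in $\omega_V^{-m}\otimes J$ such that
\begin{equation}\label{eq:TT}
d\Psi=o\ctr\Omega_s-\frac1m\,\frac{\varepsilon}{s}\wedge\Omega_s .
\end{equation}
Adding to $s'$ a smooth section $e$ of $\omega_V^{-m}\otimes J$ adds $\db e$ to $\varepsilon$. On an open set where $o=0$ and $s'$ is holomorphic for the lifting defined by $\xi'$, we have $\varepsilon=0$ and $d\Psi=0$.
\end{lem}

\begin{proof}
The components of $o$ are $o^i=\db\xi^i-\sum_j\xi^j\wedge\partial_j\xi^i$. Thus $d\theta^i=\sum_j\theta^j\wedge\partial_j\xi^i+o^i$. Since $\fm_{A'}J=0$, we get
\[
d\theta=-\sum_i\partial_i\xi^i\wedge\theta+o\ctr dz .
\]
We also have $dv\wedge\theta=(\db v-\sum\xi^i\partial_iv)\wedge\theta$. Therefore
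\[
d\Psi=v^{-1/m}\Big(o\ctr dz-\frac{\epsilon}{mv}\wedge\theta\Big),\qquad
\epsilon:=\db v-\sum_i\xi^i\partial_iv+mv\sum_i\partial_i\xi^i .
\]
Modulo $J$, the form $\Psi$ is a section of $\omega_{V_A/A}$, hence closed. So $\epsilon$ has values in $J$, and (\ref{eq:TT}) holds with $\varepsilon=\epsilon\,dz^{-m}$. Equation (\ref{eq:TT}) determines $\varepsilon$, which is thus globally defined. The second assertion follows from the formula for $\epsilon$. In the situation of the last assertion, $\Psi$ is a relative holomorphic $n$-form over $A'$, hence closed.
\end{proof}

The last term in (\ref{eq:TT}) has type $(n,1)$, so it pulls back to zero on a manifold of dimension $n-1$. We need a version of this remark with parameters.

\begin{lem}\label{lem:slice}
Assume that $s$ is nowhere zero, and let $t=(t_1,\dots,t_b)\colon V\to\CC^b$ be a submersion. Assume that $s$ and the $t_i$ lift to $V_A$. Let $f\colon E\to V$ be a holomorphic map from a manifold of dimension $n-1$ such that $t\circ f$ is a submersion and $\Omega_s$ has a single-valued branch along $f$. Let $P$ be a compact K\"ahler connected component of a fiber of $t\circ f$.

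Then the map $w\mapsto f^*(w\ctr\Omega_s)$ on vector fields sends $\ob(V_A)$ to zero in $H^2(P,\omega_E|_P)\otimes J$.
\end{lem}

\begin{proof}
Let $V_c=t^{-1}(c)$ be the fiber containing $f(P)$. The lift $t_A$ of $t$ defines a deformation $V_{c,A}=t_A^{-1}(c)$. Completing $t_A$ to local coordinates, we see that $V_A$ is glued from trivial deformations by automorphisms fixing $t$. Lift these to automorphisms over $A'$ fixing $t$. The resulting \v{C}ech cocycle for $\ob(V_A)$ consists of vector fields tangent to the fibers of $t$, and its restriction to $V_c$ represents $\ob(V_{c,A})$.

Write $\Omega_s=dt\wedge\Omega_c$ along $V_c$, where $dt=dt_1\wedge\dots\wedge dt_b$. If $w$ is tangent to the fibers, then $w\ctr\Omega_s=\pm dt\wedge(w\ctr\Omega_c)$. Under the isomorphism $\omega_E|_P\simeq\omega_P$ given by $dt$, our class is therefore $\pm(f|_P)^*(\ob(V_{c,A})\ctr\Omega_c)$.

The section $\Omega_c^{-m}=s\cdot dt^m$ lifts to $V_{c,A}$, and $\dim P=\dim V_c-1$. By Lemma \ref{lem:TT} on $V_c$, the class is represented by a $d$-exact form of type $(\dim P,2)$. Such a form is $\db$-exact because $P$ is compact K\"ahler.
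\end{proof}

\subsection{A cover of $X$}\label{subsec:cover}
Let $X$ be a normal projective variety with smooth locus $U$, and let $\Lambda\subset|{-}mK_X|$ satisfy (a). Choose a basis $s_0,\dots,s_N$ of the corresponding space of sections, and a rational $n$-form $\vartheta\neq0$. Adjoin to $\CC(X)$ an $m$-th root of each function $s_i\vartheta^m$. Let $W$ be a smooth projective model of the resulting field with a morphism $\pi\colon W\to X$, and put $W_U=\pi^{-1}(U)$.

On $W_U$ we have sections $\sigma_i$ of $\pi^*\omega_U^{-1}$ with $\sigma_i^m=\pi^*s_i$. After blowing up, we may assume that
\[
g=(\sigma_0:\dots:\sigma_N)\colon W\to\PP^N
\]
is a morphism. It is generically finite. Put $M=g^*\cO(1)$ and regard the $\sigma_i$ as global sections of $M$. Then $M|_{W_U}$ is the subsheaf of $\pi^*\omega_U^{-1}$ generated by the $\sigma_i$, and the two sheaves agree outside $\pi^{-1}(\Bs\Lambda)$.

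Suppose that a deformation $X_A$ lifts to $A'$ on a neighborhood of $\Bs\Lambda\cup\Sing X$. Let $\xi$ describe $U_A$. Using a cut-off function, we choose $\xi'$ so that $o=0$ near $\Bs\Lambda\cup\Sing X$. Since $\Theta_U=\Omega_U^{n-1}\otimes\omega_U^{-1}$, the pull-back of $o$ extends by zero to a smooth $\db$-closed $(n-1,2)$-form
\begin{equation}\label{eq:alpha}
\alpha:=\pi^*o
\end{equation}
on $W$ with values in $M\otimes J$. If $\sigma$ is a section of $M$ with $\sigma^m=\pi^*s$, then $\sigma^{-1}$ is a branch of $\Omega_s$ along $\pi$, and $\alpha/\sigma=\pi^*(o\ctr\Omega_s)$. Here and in the next lemma, we may replace $W$ by any smooth projective generically finite cover of $W$.

\begin{lem}\label{lem:trace}
If $\alpha$ is $\db$-exact on $W_U$, then $U_A$ lifts to $A'$.
\end{lem}

\begin{proof}
Write $\alpha=\db\beta$ on $W_U$ and regard $\beta$ as a form with values in $\pi^*\omega_U^{-1}\otimes J$. Push it forward as a current by the proper map $W_U\to U$. We get $\db\pi_*\beta=\pi_*\pi^*o=(\deg\pi)\,o$. Since currents compute Dolbeault cohomology, $\ob(U_A)=0$.
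\end{proof}

We shall use three known theorems.

\begin{fact}\label{fact}
Let $W$ be a smooth projective variety of dimension $n$, and let $D=\sum D_i$ be a reduced SNC divisor on $W$.
\begin{enumerate}
\item[(i)] {\rm (\cite[Theorem 2]{Ste})} Let $\rho\colon W\to Y$ be a birational morphism to a projective variety, with $D=\rho^{-1}(\rho(D))$, which is an isomorphism outside $D$. For $L$ ample on $Y$, we have $H^q(W,\Omega_W^p(\log D)(-D)\otimes\rho^*L)=0$ if $p+q>n$.
\item[(ii)] {\rm (\cite[Theorem 2.1]{Kol})} Let $\rho\colon W\to Y$ be a surjective morphism to a projective variety. Then $R^q\rho_*\omega_W$ is torsion free, and $H^p(Y,R^q\rho_*\omega_W\otimes L)=0$ for $L$ ample and $p>0$.
\item[(iii)] {\rm (\cite[3.1.11, 3.2.5, 3.2.13]{Del})} The restriction $H^l(W,\CC)\to H^l(W\setminus D,\CC)$ is a morphism of mixed Hodge structures. The map $\mathbb{H}^l(W,\Omega_W^{\ge p}(\log D))\to H^l(W\setminus D,\CC)$ is injective. The inclusion of $\Omega_W^{\ge n-1}(\log D)$ in
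\[
\mathcal{P}:=\Big[\Omega_W^{n-1}(D)\xrightarrow{d}\sum_i\Omega_W^n(D+D_i)\Big],
\]
placed in degrees $n-1$ and $n$, is a quasi-isomorphism.
\end{enumerate}
\end{fact}

\begin{lem}\label{lem:hodge}
Let $F$ be a proper Zariski closed subset of a smooth projective variety $W$. If $c\in H^{p+q}(W,\CC)$ vanishes on $W\setminus F$, then its Hodge component $c^{p,q}$ vanishes in $H^q(W\setminus F,\Omega^p_W)$.
\end{lem}

\begin{proof}
After blowing up inside $F$, we may assume that $F$ is an SNC divisor. By Fact \ref{fact}(iii), the kernel of the restriction is a Hodge substructure, so it contains $c^{p,q}$. By the same fact, $c^{p,q}$ vanishes in $\mathbb{H}^{p+q}(W,\Omega_W^{\ge p}(\log F))$, hence in $H^q(W,\Omega^p_W(\log F))$.
\end{proof}

We return to our cover. Let $\rho\colon W\to Y$ be the birational morphism in the Stein factorization of $g$. Blowing up further, we choose an SNC divisor $E=\sum E_i$ such that $E=\rho^{-1}(\rho(E))$ and $\rho$ is an isomorphism outside $E$. Let $g_i\colon E_i\to B_i$ be the morphism with connected fibers in the Stein factorization of $g|_{E_i}$, and put $b_i=\dim B_i$.

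\begin{prop}\label{prop:detect}
A class in $H^2(W,\Omega_W^{n-1}\otimes M)$ is zero if, for every $i$ and for general fibers $P$ of $g_i$, its image in $H^2(P,(\omega_{E_i}\otimes M)|_P)$ is zero.
\end{prop}

\begin{proof}
Consider the exact sequence
\[
0\to\Omega_W^{n-1}(\log E)(-E)\to\Omega_W^{n-1}\to\bigoplus_i\omega_{E_i}\to0 .
\]
By Fact \ref{fact}(i), the group $H^2(W,\Omega_W^{n-1}\otimes M)$ injects into $\bigoplus H^2(E_i,\omega_{E_i}\otimes M)$. We have $M|_{E_i}=g_i^*L_i$ with $L_i$ ample. By Fact \ref{fact}(ii), the $i$-th summand is the space of sections of the torsion free sheaf $R^2g_{i*}\omega_{E_i}\otimes L_i$. Such a section is zero if its values at general points are zero. We conclude by generic base change.
\end{proof}

\subsection{Neighborhoods of large fibers}
From now until the end of Section \ref{sec:main}, the singularities of $X$ are isolated and of depth at least $3$, and $\Lambda$ satisfies (a) and (b). Let $G\subset X\times\PP^N$ be the closure of the graph of $\varphi$, and $h\colon G\to\PP^N$ the projection. We regard $G_y=h^{-1}(y)$ as a subset of $X$.

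\begin{defn}
A {\it cluster} is a connected component of the union of those irreducible components of a fiber $G_y$ which have dimension at least $2$. It is {\it good} if it does not meet $\Bs\Lambda$.
\end{defn}

Every point of a cluster lies on a surface in the cluster, and this surface is collapsed by (b). So condition (c) implies that every cluster is good.

\begin{lem}\label{lem:cluster}
Let $\Phi\subset G_y$ be a good cluster, and let $s$ be one of the $s_i$ which does not vanish on $\Phi$. Let $X_A$ be a deformation of $X$. Then every holomorphic function near $\Phi$ lifts to $X_A$ near $\Phi$. Moreover $s$ lifts to a section of $\omega_{U_A/A}^{-m}$ on $V\cap U$, for some neighborhood $V$ of $\Phi$.
\end{lem}

\begin{proof}
For a sheaf $\mathcal{F}$ and a compact set $K$, we write $H^q(K,\mathcal{F})$ for the cohomology of the topological restriction of $\mathcal{F}$. It is the direct limit of $H^q(V,\mathcal{F})$ over the neighborhoods $V$ of $K$. The section $s$ trivializes $\cO_X(-mK_X)$ near $\Phi$. By Lemma \ref{lem:ext}(ii), both assertions follow from $H^1(\Phi,\cO_X)=0$, which we now prove.

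Take a projective resolution $\nu\colon\tilde X\to G$ on which the rational $m$-canonical form $s^{-1}$ has a divisor $m\Delta$ with SNC support. Then $\Delta\sim_{\QQ}K_{\tilde X}$. Both $\nu$ and $h\circ\nu$ are generically finite onto their images. So the relative Kawamata--Viehweg vanishing theorem shows that $\cO_{\tilde X}(\lceil\Delta\rceil)$ has no higher direct images under either of them. Thus $\cJ:=\nu_*\cO_{\tilde X}(\lceil\Delta\rceil)$ satisfies
\[
H^1(G_y,\cJ)=(R^1h_*\cJ)_y=0 .
\]

Let $R$ be the union of the components of $G_y$ not contained in $\Phi$. Then $\Phi\cap R$ is finite. The Mayer--Vietoris sequence for $G_y=\Phi\cup R$ shows that $H^1(G_y,\cJ)\to H^1(\Phi,\cJ)$ is surjective. Hence $H^1(\Phi,\cJ)=0$.

Near $\Phi$ we have $G=X$. Over this neighborhood $\Delta$ is exceptional, and it is effective over the smooth locus. So $\cJ$ is an ideal sheaf there, and $\cO_X/\cJ$ has finite support. It follows that $H^1(\Phi,\cO_X)=0$.
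\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The following proposition contains Theorem \ref{thm:main}(i).

\begin{prop}\label{prop:main}
Let $X_A$ be a deformation of $X$ whose germs at the singular points lift to $A'$.
\begin{enumerate}
\item[(i)] If $\Lambda$ is admissible, then $X_A$ lifts to $A'$.
\item[(ii)] If $n=3$ and $k$ is defined as in Theorem \ref{thm:three}, then $X_A$ lifts to $A'/J_1$ for some subspace $J_1\subset J$ with $\dim J_1\le k$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:curve}, $X_A$ lifts near $\Bs\Lambda\cup\Sing X$. Thus the form $\alpha$ in (\ref{eq:alpha}) is defined. By Lemmas \ref{lem:trace} and \ref{lem:ext}, it suffices to show that its class $[\alpha]$ vanishes on $W_U$. We regard all classes as having coefficients in the vector space $A'\supset J$. We say that a class {\it vanishes along $E_i$} if it satisfies the condition of Proposition \ref{prop:detect} for the index $i$.

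Let $P$ be a general fiber of $g_i$. The map $\varphi\circ\pi$ is the composite of $g$ and the $m$-th power map of $\PP^N$, so $\pi(P)$ lies in a fiber $G_y$. Call $E_i$ {\it large} if $\dim\pi(P)\ge2$. In that case $\pi(P)$ lies in a cluster. If $E_i$ is not large, then all $(0,2)$-forms on $U$ pull back to zero on $P$, and $[\alpha]$ vanishes along $E_i$.

We first dispose of the clusters which are not good. They occur only in (ii). There $n=3$, so a large $E_i$ has $b_i=0$ and maps onto a collapsed surface $S$. Choose $j$ with $s_j|_S\ne0$. The image of $[\alpha]$ in $H^2(E_i,\omega_{E_i}\otimes M)\otimes J\simeq J$ is
\[
\lambda_i=\int_{E_i}\alpha/\sigma_j .
\]
If $E_i$ and $E_{i'}$ map onto the same $S$, choose a smooth projective surface dominating both over $S$. On it the two branches of $s_j^{1/m}$ differ by a root of unity, so $\lambda_i$ and $\lambda_{i'}$ differ by a non-zero constant factor. At most $k$ surfaces lie in clusters which are not good. Hence the corresponding $\lambda_i$ span a subspace $J_1$ of dimension at most $k$. After replacing $A'$ by $A'/J_1$, the class $[\alpha]$ vanishes along these $E_i$.

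\begin{claim}\label{claim:positive}
If $E_i$ is large and $b_i>0$, then $[\alpha]$ vanishes along $E_i$.
\end{claim}

\begin{proof}[Proof of Claim]
This case occurs only in (i), so $\pi(P)$ lies in a good cluster $\Phi\subset G_y$. Since $y$ is a general point of a variety of dimension $b_i>0$, it avoids the finite set $\varphi(\Sing X\setminus\Bs\Lambda)$. Thus $\pi(P)\subset U$.

Choose $s=s_j$ which does not vanish on $\Phi$. By generic smoothness, we can choose functions $t_1,\dots,t_{b_i}$ among the $s_l/s$ such that $t\circ\pi|_{E_i}$ is a submersion along $P$, with $P$ a connected component of a fiber. Then $t$ is a submersion near $\pi(P)$. By Lemma \ref{lem:cluster}, both $s$ and $t$ lift to $X_A$ there. Now apply Lemma \ref{lem:slice} to a neighborhood of $P$ in $E_i$, with the branch $\sigma_j^{-1}$.
\end{proof}

There remain the large $E_i$ with $b_i=0$ whose images lie in good clusters. Only finitely many clusters arise in this way, and they are pairwise disjoint.

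\begin{claim}\label{claim:point}
For each such cluster $\Phi$ there is a class $\tau_\Phi\in H^2(W,\Omega_W^{n-1}\otimes M)\otimes A'$ with the following properties.
\begin{enumerate}
\item $\tau_\Phi$ vanishes on $W_U$.
\item If $E_i$ is large and $\pi(E_i)\subset\Phi$, then $[\alpha]-\tau_\Phi$ vanishes along $E_i$.
\item $\tau_\Phi$ vanishes along every other $E_i$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim]
Choose $s=s_j$ which does not vanish on $\Phi$, and put $\sigma=\sigma_j$. By Lemma \ref{lem:cluster}, there is a neighborhood $V$ of $\Phi$ on which $s$ has no zeros and such that $s$ lifts to $s_A$ on $V\cap U$. Shrink $V$ so that $\Sing V\subset\Phi$. If $E_i$ is large and $b_i=0$, then $\pi(E_i)$ is either contained in $\Phi$ or disjoint from it. In the second case we may assume that it is disjoint from $V$.

Near the singular points $\xi'$ defines a lifting. By Lemma \ref{lem:ext}(ii) over $A'$, the section $s_A$ has a holomorphic lift near each of them. Choose $s'$ on $V\cap U$ which agrees with these lifts near $\Sing V$. Then the form $\Psi$ of Lemma \ref{lem:TT} is closed near $\Sing V$. Take a cut-off function $\chi$ with compact support in $V$, equal to $1$ near $\Sing V$, such that $\chi\,d\Psi=0$. We also write $\chi$ for its pull-back to $W$.

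Put $F=\pi^{-1}(\Sing V)$. The branch $\sigma^{-1}$ gives a single-valued pull-back $\Psi_W$ of $\Psi$ on $\pi^{-1}(V)\setminus F$. The form
\[
\zeta:=d\chi\wedge\Psi_W
\]
extends by zero to a smooth closed $(n+1)$-form on $W$. It equals $d(\chi\Psi_W)$ on $W\setminus F$. Let $c$ be its de Rham class, and put $\tau_\Phi=\sigma\cdot c^{n-1,2}$. By Lemma \ref{lem:hodge}, $\tau_\Phi$ vanishes on $W\setminus F$. This proves (1).

The form $(1-\chi)\Psi_W$ is smooth on all of $\pi^{-1}(V)$. By (\ref{eq:TT}),
\[
d\big((1-\chi)\Psi_W\big)=\alpha/\sigma-\zeta+(\text{a form of type }(n,1)).
\]
If $\pi(E_i)\subset\Phi$, then $c|_{E_i}$ is therefore represented by $(\alpha/\sigma)|_{E_i}$. This form has pure type $(n-1,2)$, so its Dolbeault class is the restriction of $c^{n-1,2}$. This proves (2).

If $b_i>0$, then a general fiber of $g_i$ misses $F$, because $g(F)$ is finite. So $\tau_\Phi$ vanishes along $E_i$. If $b_i=0$ and $E_i$ is not as in (2), then either $\pi(E_i)$ misses $V$ or $\dim\pi(E_i)\le1$. In both cases $\zeta|_{E_i}=0$, since $\zeta$ is locally the pull-back of a form of degree $n+1>2$ on $U$. Hence $c|_{E_i}=0$, and so $c^{n-1,2}|_{E_i}=0$. This proves (3).
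\end{proof}

The class $[\alpha]-\sum_\Phi\tau_\Phi$ now vanishes along every $E_i$. It is zero by Proposition \ref{prop:detect}. By Claim \ref{claim:point}(1), $[\alpha]$ vanishes on $W_U$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and Theorem \ref{thm:three}(i)]
Write the hull of $\Def_X$ as $Q/I$, where $(Q,\fm)$ is a power series ring and $I\subset\fm^2$. Write the hull of $\prod_{p\in\Sing X}\Def_{(X,p)}$ similarly as $Q_0/I_0$. Restriction of the versal family to the germs is induced by a homomorphism $Q_0/I_0\to Q/I$. Lift it to $Q_0\to Q$. We show that $I$ is generated by $I_0Q$ and $k$ further elements, where we put $k=0$ in the admissible case. This proves both statements, since $I_0=0$ for a terminal $3$-fold by Lemma \ref{lem:lci}.

For $l\gg0$, put $A=Q/(I+\fm^l)$ and $A'=Q/(I_0Q+\fm I+\fm^l)$. By the Artin--Rees lemma, $J\simeq I/(I_0Q+\fm I)$. The germs of the versal deformation $X_A$ lift to $A'$ by means of $Q_0/I_0\to A'$. By Proposition \ref{prop:main}, $X_A$ lifts to $A'/J_1$ with $\dim J_1\le k$.

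By versality, the projection $Q/I\to A$ lifts to $Q/I\to A'/J_1$. The resulting map $Q\to A'/J_1$ and the natural projection agree modulo $J/J_1$. Since $\fm J=0$, they agree on $\fm^2\supset I$. So the natural projection kills $I$, which means that $J_1=J$. Nakayama's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The first assertion follows from Theorem \ref{thm:main} and Lemma \ref{lem:lci}. In case (ii), a very ample pluri-anticanonical system on the other variety induces a system on $X$. It defines an embedding outside a subset of dimension at most $1$, so it is admissible.

In case (i), it suffices to show that $-K_X$ is semiample. By Kodaira's lemma, there is a small effective $\QQ$-Cartier $\QQ$-divisor $B$ such that $-(K_X+B)$ is ample and $(X,B)$ is klt on the smooth locus. We use the base point free theorem in the following form (\cite[Theorem 13.1]{Fuj}): a nef Cartier divisor $L$ is semiample if $aL-(K_X+B)$ is ample for some $a>0$ and the restrictions of all large multiples of $L$ to the non-lc subscheme of $(X,B)$ are globally generated. Here that subscheme is finite, so the theorem applies to a Cartier multiple of $-K_X$.
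\end{proof}

\section{Weak Fano varieties with non-isolated singularities}

When $-K_X$ is nef and big, a pluri-anticanonical section lifts to the whole of $X_A$. We can then use (\ref{eq:TT}) globally. Its zero divisor need not extend to the given lifting near $\Sing X$. This produces a double pole, which Fact \ref{fact}(iii) allows.

\begin{proof}[Proof of Theorem \ref{thm:nonisol}]
Since $X$ is Cohen--Macaulay and smooth in codimension $2$, Lemma \ref{lem:ext} applies to $Z=\Sing X$. Let $X_A$ be a deformation which lifts near $\Sing X$. Take $m$ such that $-mK_X$ is Cartier and free.

Apply the construction of Subsection \ref{subsec:cover} to $\Lambda=|{-}mK_X|$, and call the result $\pi_0\colon W_0\to X$. We have $M^m\simeq\pi_0^*\cO_X(-mK_X)$, and we may assume that $\pi_0^{-1}(\Sing X)$ is an SNC divisor. The Jacobian of $\pi_0$ is a section $\kappa$ of $\omega_{W_0}\otimes M$ over $U$. It is regular on all of $W_0$. Indeed, $\kappa/\sigma_i$ is the pull-back of $s_i^{-1/m}$, which is locally square integrable on $\{s_i\ne0\}$ because $X$ is klt.

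Choose a general section $s$ of $-mK_X$. Let $W\to W_0$ be the cyclic cover on which $\pi_0^*s$ acquires an $m$-th root $\sigma\in H^0(W,M)$, and let $\pi\colon W\to X$ be the composite. Put $\Delta=(\sigma=0)$ and $F=\pi^{-1}(\Sing X)$. By Bertini's theorem, $W$ and $\Delta$ are smooth and $D=\Delta+F$ is an SNC divisor. The pull-back of $\kappa$ as a form vanishes to order at least $m-1$ along $\Delta$. Hence, for the branch $\sigma^{-1}$, the form $\pi^*\Omega_s/\sigma^m$ has at most a double pole along $\Delta$ and no other poles.

We have $H^1(X,\cO_X(-mK_X))=0$ by Kawamata--Viehweg vanishing. By Lemma \ref{lem:ext}(ii), $s$ lifts to a section $s_A$ on $U_A$. Choose $\xi'$ with $o=0$ near $\Sing X$. Again by Lemma \ref{lem:ext}(ii), $\Sing X$ is covered by open sets $V_a$ such that $s_A$ has a holomorphic lift $s'_a$ on $V_a\cap U$. Choose a smooth lift $s'$ on $U$ which equals $\sum\rho_as'_a$ near $\Sing X$. Here $\{\rho_a\}$ is a partition of unity by restrictions of smooth functions on an ambient projective space. By Lemma \ref{lem:TT}, near a singular point in $V_b$ we have
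\[
\varepsilon=\sum_a\db\rho_a\cdot(s'_a-s'_b).
\]
The differences $s'_a-s'_b$ are holomorphic sections of $\omega_U^{-m}\otimes J$, and they extend across $\Sing X$ by normality. So $\pi^*\varepsilon$ extends to a smooth form on $W$ with values in $M^m\otimes J$.

On $W\setminus D$, equation (\ref{eq:TT}) becomes
\[
d\,\pi^*\Psi=\frac{\alpha}{\sigma}-\frac1m\,\pi^*\varepsilon\wedge\frac{\pi^*\Omega_s}{\sigma^m}.
\]
The right side is thus a cocycle of degree $n+1$ in the Dolbeault resolution of the subcomplex $[\Omega_W^{n-1}(\Delta)\to\Omega_W^n(2\Delta)]$ of $\mathcal{P}$, with coefficients in $J$. It is exact on $W\setminus D$. By Fact \ref{fact}(iii), its class in $\mathbb{H}^{n+1}(W,\mathcal{P})\otimes J$ is zero.

Projecting $\mathcal{P}$ to its first term, we see that $\alpha/\sigma$ has zero class in $H^2(W,\Omega_W^{n-1}(\Delta+F))\otimes J$. Since $\sigma$ identifies $\cO_W(\Delta)$ with $M$, the form $\alpha$ is $\db$-exact on $W\setminus F=W_U$. Lemmas \ref{lem:trace} and \ref{lem:ext} show that $X_A$ lifts.
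\end{proof}

\begin{cor}
Let $X$ be a projective terminal $4$-fold with l.c.i.\ quotient singularities and with $-K_X$ nef and big. If $H^1(X,\mathcal{T}^1_X)=0$, then $X$ is unobstructed.
\end{cor}

\begin{proof}
We have $\dim\Sing X\le1$. Combine Lemmas \ref{lem:lci} and \ref{lem:curve} with Theorem \ref{thm:nonisol}.
\end{proof}

\section{Examples with non-nef anticanonical divisor}

We first illustrate Theorem \ref{thm:main}, and then show that each condition in Definition \ref{defn:adm} is needed.

\subsection{Blow-ups of scrolls}

\begin{lem}\label{lem:jump}
Let $X$ be a smooth projective variety.
\begin{enumerate}
\item[(i)] If $X$ is unobstructed, then $h^1(\Theta)-h^0(\Theta)$ is constant on small deformations of $X$.
\item[(ii)] Suppose that $X$ is a rational $3$-fold containing a smooth surface $S$ disjoint from some member of $|{-}K_X|$. Then $H^3(X,\Theta_X)=0$ and $H^2(X,\Theta_X)\ne0$.
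\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $\mathcal{X}\to(B,0)$ be the Kuranishi family, with $B$ smooth. The cohomology of the tangent sheaves of the fibers is computed by a complex $K^0\to K^1\to\cdots$ of finite free $\cO_B$-modules whose differentials vanish at $0$. The Kodaira--Spencer classes of vector fields on $B$ give cocycles in $K^1$ which span its fiber at $0$. Hence $K^1\to K^2$ is zero near $0$. So $h^1-h^0$ is the difference of the ranks of $K^1$ and $K^0$.

(ii) We have $H^0(X,\Omega^1_X(\log S))=0$, since $H^0(X,\Omega_X^1)=0$ and $S$ has non-zero class in $H^1(X,\Omega^1_X)$. Since $-K_X$ is effective, Serre duality gives $H^3(X,\Theta_X(-\log S))=0$. We also have $\cN_{S/X}\simeq\omega_S$. The sequence $0\to\Theta_X(-\log S)\to\Theta_X\to\omega_S\to0$ gives both assertions.
\end{proof}

For $a\ge2$, let $T_a=\PP(\cO\oplus\cO(a)^{\oplus2})$ be the scroll over $\PP^1$, with tautological class $H$ and fiber class $L$. It has homogeneous coordinates $x_0,x_1$ of class $L$, $z$ of class $H$, and $y_0,y_1$ of class $H-aL$. We have $-K_{T_a}=3H-(2a-2)L$. The curve $C=(y_0=y_1=0)\simeq\PP^1$ satisfies $-K_{T_a}\cdot C=2-2a<0$.

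\begin{eg}\label{eg:unobs}
Let $\gamma(x,y)$ be a general form of bidegree $(a+2,3)$. Let $X$ be the blow-up of $T_a$ along $(z=\gamma=0)$, a smooth curve of genus $2a+2$ disjoint from $C$. Consider $\gamma$ and the products $zq$, where $q(x,y)$ has bidegree $(2,2)$. They span a system $\Lambda\subset|{-}K_X|$ with base locus $C$, which defines a birational map.

The strict transform $S$ of $(z=0)$ is one fiber of $\varphi$. Every other fiber lies in a fiber of $(x,y)\colon X\setminus C\to\PP^1\times\PP^1$, and so has dimension at most $1$. Since $S\cap C=\emptyset$, the system is admissible and $X$ is unobstructed.

The divisor $-K_X$ is not nef. The member of $\Lambda$ given by $\gamma$ misses $S$, so $H^2(X,\Theta_X)\ne0$ by Lemma \ref{lem:jump}(ii). These $3$-folds are unbounded, as $b_3(X)=4a+4$.
\end{eg}

\subsection{Obstructed examples}

\begin{proof}[Proof of Theorem \ref{thm:three}(ii)]
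Put $T=T_2$ and $N=H-2L$, so that $-K_T=2H+N$. Let $R=(f=0)$ be a general member of the free system $|2H|$. It is smooth and disjoint from $C$. For small $t$, the curves
\[
\Gamma_t=R\cap(y_1=ty_0)
\]
are pairwise disjoint smooth elliptic curves. Let $T'$ be the blow-up of $T$ along $\Gamma_0$, with exceptional divisor $S'$, and let $R'\simeq R$ be the strict transform of $R$. Let $X_t$ be the blow-up of $T'$ along $\Gamma_t\subset R'$. The $X_t$ form a smooth family. We show that $X=X_0$ has the required properties.

Consider the sections $fy_0$, $fy_1$ and $y_1^2w$ of $-K_T$, where $w$ runs over the sections of the very ample divisor $H+2L$. Their common zero set is $C\cup\Gamma_0$. Near $\Gamma_0$ they generate the ideal $(f,y_1^2)$. This ideal becomes $\cO(-S')\cdot\mathcal{I}_{R'\cap S'}$ on $T'$, and then $\cO(-K_{X/T})$ on $X$. So the sections define a subsystem of $|{-}K_X|$ with base locus $C$, which gives an embedding on $(y_1\ne0)$. Since $-K_X\cdot C=-2$, the base locus of $|{-}K_X|$ is exactly $C$.

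The member given by $fy_0$ consists of the strict transforms of $R$ and of $(y_0=0)$. It misses the strict transform of $S'$. By Lemma \ref{lem:jump}(ii), we have $H^2(X,\Theta_X)\ne0$ and $H^3(X,\Theta_X)=0$.

\begin{claim}
$H^2(X_t,\Theta_{X_t})=0$ for small $t\ne0$.
\end{claim}

\begin{proof}[Proof of Claim]
For $t\neq 0$, the map $\mu\colon X_t\to T$ is the blow-up of the smooth curve $\Gamma=\Gamma_0\sqcup\Gamma_t$. Hence $R\mu_*\Theta_{X_t}=\Ker(\Theta_T\to\cN_{\Gamma/T})$. The Euler sequence
\[
0\to\cO_T^{\oplus2}\to\cO_T(L)^{\oplus2}\oplus\cO_T(H)\oplus\cO_T(N)^{\oplus2}\to\Theta_T\to0
\]
gives $H^2(T,\Theta_T)=0$. So it suffices to show that $H^1(T,\Theta_T)\to H^1(\Gamma,\cN_{\Gamma/T})$ is surjective.

For $u\in\{0,t\}$, we have $\cN_{\Gamma_u/T}=\cO_{\Gamma_u}(2H)\oplus\cO_{\Gamma_u}(N)$. The first summand has positive degree, so its $H^1$ vanishes. Use $y_1$ and $y_1-ty_0$ as the two coordinates of class $N$ in the Euler sequence. Then the composite
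\[
H^1(T,\cO_T(N))^{\oplus2}\to H^1(T,\Theta_T)\to H^1(\cO_{\Gamma_0}(N))\oplus H^1(\cO_{\Gamma_t}(N))
\]
is the direct sum of the two restriction maps. These are surjective if $H^2(T,\mathcal{I}_{\Gamma_u}(N))=0$. This vanishing follows from the Koszul resolution
\[
0\to\cO_T(-2H)\to\cO_T\oplus\cO_T(-H-2L)\to\mathcal{I}_{\Gamma_u}(N)\to0,
\]
because $H^2(T,\cO_T)=0$ and line bundles of degree $-1$ or $-2$ on the fibers $\PP^2$ have no cohomology.
\end{proof}

For small $t$, we have $h^3(\Theta_{X_t})=0$, and $\chi(\Theta_{X_t})$ is constant. Since $h^2(\Theta_{X_t})$ jumps at $t=0$, so does $h^1(\Theta_{X_t})-h^0(\Theta_{X_t})$. By Lemma \ref{lem:jump}(i), $X$ is obstructed.
\end{proof}

For the subsystem used above, condition (c) fails because the strict transform of $(y_1=0)$ is collapsed and contains $C$. Its base ideal is the ideal of $C$, so the blow-up of $X$ along $C$ is a weak Fano manifold. Thus one extremal contraction of a smooth weak Fano $3$-fold can produce an obstructed $3$-fold.

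\begin{eg}\label{eg:sharp}
Two classical examples are recalled in \cite{San14}. The product of $\PP^1$ and an abelian surface is obstructed, by Kodaira and Spencer. Its anticanonical system satisfies (b) and (c). The blow-up of $\PP^3$ along Mumford's curve on a cubic surface is obstructed (\cite{Mum}). The sums of the strict transform of the cubic and the pull-backs of planes form an anticanonical system which satisfies (a) and (c), and whose base locus is a surface.

A variant of the first example shows that (b) is also sharp for every $n\ge4$. Let $B$ be an abelian surface with flat coordinates $w_1,w_2$ and a very ample line bundle $L$. Put $r=n-2$, $\mathcal{E}=\cO_B\oplus L^{\oplus r}$ and $X=\PP(\mathcal{E})$, with tautological class $H$. Then $-K_X=H+r(H-L)$. Outside the section $\PP(\cO_B)$, the system $|H-L|$ is free and $|H|$ gives an embedding. So $|{-}K_X|$ satisfies (a) and (c), and its base locus has dimension at most $2$.

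The group $SL_r$ acts on $X$ over $B$. Choose $v_1,v_2\in\mathfrak{sl}_r$ with $[v_1,v_2]\ne0$. The primary obstruction of $d\bar w_1\otimes v_1+d\bar w_2\otimes v_2$ is, up to sign, $d\bar w_1\wedge d\bar w_2\otimes[v_1,v_2]$. This is a non-zero element of the direct summand $H^2(B,\cO_B)\otimes\mathfrak{sl}_r$ of
\[
H^2(X,\Theta_{X/B})=H^2(B,\mathcal{E}nd(\mathcal{E})/\cO_B).
\]
The kernel of $H^2(X,\Theta_{X/B})\to H^2(X,\Theta_X)$ is a quotient of $H^1(B,\Theta_B)$, on which $SL_r$ acts trivially. It therefore meets this summand only in zero, and $X$ is obstructed.
\end{eg}

\end{document}
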